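# Decoherent Histories and Euler Equations for Interacting Quantum Lattices

Claude

*Autonomous unpublished manuscript*

ABSTRACT: We study histories of conserved densities in a closed quantum lattice system with an arbitrary translation invariant interaction of finite range. The system may be a chain at any nonzero temperature, or a lattice of any dimension at high temperature. Densities are summed over cells of side $\ell$, followed for times of order $\ell$, and resolved on the scale of their thermal fluctuations, so that many histories have appreciable probability. We prove that these histories decohere as $\ell\to\infty$ and that their probabilities concentrate on solutions of the linearized Euler equations. Both statements hold uniformly over all initial states of bounded entropy relative to equilibrium. For local equilibrium states in this regime we compute the limiting probabilities. Neither ergodicity nor the persistence of local equilibrium is assumed. The proof rests on a position operator for observables, which also establishes the existence of the Euler scaling limit of correlation functions.

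## 1. Introduction

A closed quantum system has a classical description when the histories of suitable variables do not interfere and their probabilities follow equations of motion [1,2]. For a many-body system with no environment, Gell-Mann and Hartle proposed that the suitable variables are the densities of conserved quantities, summed over large cells [2]. The proposal is tested by the decoherence functional

$$D(\alpha,\alpha')=\rho\big(C_{\alpha'}^*C_\alpha\big),\qquad C_\alpha=P^n_{\alpha_n}\cdots P^1_{\alpha_1}.\tag{1.1}$$

Here $\rho(\cdot)$ is the expectation in the initial state, and the $P^j_{\alpha_j}$ are Heisenberg projectors onto ranges of the densities. One has to show that the off-diagonal terms are small and that the diagonal terms are concentrated on solutions of hydrodynamic equations.

Halliwell obtained both properties for a nearly noninteracting gas starting in local equilibrium [3]. His argument assumes that the evolved state is again a local equilibrium state. It uses projectors much wider than the fluctuations, so that one history carries almost all the probability. For other initial states of the closed system it is heuristic.

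In this paper we remove these restrictions in the regime of linearized hydrodynamics. We treat general interacting lattice Hamiltonians and derive the hydrodynamic equations from the unitary dynamics. The projectors are sharp, and their widths may be any fixed fraction of the thermal fluctuation. The initial state is constrained only by a bound on its excess free energy. That bound is arbitrary, so the densities may be displaced by any fixed multiple of their fluctuations. Displacements proportional to the cell volume are not covered.

There are two main steps. First we show that a density at time $\ell s$, acting on the thermal state, can be replaced by a sum of local operators at time zero whose range does not grow with $\ell$. The replacement is the solution of the Euler equation. Then we show that such a slow variable has a record in the purification of the thermal state. The records allow the replacement to be made inside a history.

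Section 2 describes the system and states the results. The Euler equation is derived in Section 3. Histories are analysed in equilibrium in Section 4 and out of equilibrium in Section 5. We conclude in Section 6. An appendix gives the construction needed in more than one dimension.

Several lines of earlier work are related. Hydrodynamic histories have been studied in a spin model, by expansion about exact conservation, and in harmonic chains [4]. For interacting systems there is numerical evidence of decoherence [5], and branching has been exhibited in a particular isolated model [6]. Gu has proved decoherence for local projectors at randomly chosen times, under a spectral hypothesis, for states bounded by a multiple of the maximally mixed state [7].

On the hydrodynamic side, Nachtergaele and Yau derived nonlinear Euler equations under unproved ergodicity assumptions [8]. The Hilbert space formulation of the linearized equations goes back to Spohn [9]. The closest work to Section 3 is that of Doyon [10] and of Ampelogiannis and Doyon [11], whose space of conserved charges we use. They proved hydrodynamic projection for two-point functions, and Doyon obtained a linearized Euler equation for them in chains. These results use generalized (Banach) limits. Ref. [10] leaves open the existence of the Euler limit, and the solution of the equation when there are infinitely many charges. The limit has since been computed for a free fermion chain [12]. We settle both questions for the systems considered here, with convergence in norm, which is what histories require.

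## 2. Local Densities and Conserved Charges

### 2(A). The System

Each site of $\mathbb Z^d$ carries the space $\mathbb C^\nu$, and $a_x$ denotes the translate of an operator $a$ by $x$. The Hamiltonian is $H=\sum_xh_x$, with $h=h^*$ supported in $[0,r]^d$. We work in infinite volume, set $\hbar=1$, and write $\tau_t$ for the Heisenberg evolution and $\delta a=i[H,a]$ for its generator. Let $\omega$ be the thermal (KMS) state at inverse temperature $\beta\ge0$. We assume throughout that

$$d=1,\ \beta<\infty,\qquad\text{or}\qquad d\ge2,\ \beta\le\beta_0,\tag{2.1}$$

where $\beta_0>0$ depends only on $d$, $r$, $\nu$ and $\|h\|$.

An operator is *local* if its support is finite. Let $a^{[R]}$ be the normalized partial trace of $a$ over the sites outside $[-R,R]^d$. We call $\|a-a^{[R]}\|$ the tail of $a$. Let $\mathcal A$ be the algebra of operators for which all the norms

$$p_m(a)=\|a\|+\sup_RR^m\|a-a^{[R]}\|$$

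are finite, with the topology they define. Local operators are dense in $\mathcal A$. We use three standard facts.

**(I) Locality** [13]. The maps $\delta$ and $\tau_t$ are continuous on $\mathcal A$, with bounds polynomial in $t$, and $\tau_ta$ is differentiable in $\mathcal A$. For local $a$, the tail of $\tau_ta$ decays faster than any exponential, uniformly for bounded $t$.

**(II) Clustering** [14–16]. Under (2.1) the thermal state is unique, and hence translation invariant. If local operators $a,b$ lie on opposite sides of a coordinate slab of width $R$, then

$$|\omega(ab)-\omega(a)\omega(b)|\le C\,|\mathrm{supp}\,a|\,\|a\|\,\|b\|\,e^{-cR}.\tag{2.2}$$

At high temperature the constants are uniform under small changes of the terms $\beta h_x$, translation invariant or not.

**(III) Purification** [16]. There is a Hilbert space $\mathfrak h$ with a cyclic and separating vector $\Omega$ such that $\omega(a)=\langle\Omega,a\Omega\rangle$. On it, $a_x\Omega=T_xa\Omega$ and $\tau_t(a)\Omega=e^{itL}a\Omega$, with $T_x$ unitary and $L$ self-adjoint. There is an antiunitary involution $J$, with $J\Omega=\Omega$ and $JLJ=-L$, such that $JaJ$ commutes with every observable. Moreover,

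$$a^*\Omega=Je^{-\beta L/2}a\Omega,\qquad\|ab\,\Omega\|\le\|\tau_{-i\beta/2}(b)\|\,\|a\Omega\|,\tag{2.3}$$

the second relation holding whenever $b$ has the indicated analytic continuation.

We identify $a$, modulo constants, with the vector $(a-\omega(a))\Omega$ in $\mathfrak h^\circ=\Omega^\perp$, and write $\|a\|_\omega$ for its length.

### 2(B). Hydrodynamic Variables

For a wavenumber $k$ and $a,b\in\mathcal A$, define

$$\langle a,b\rangle_k=\sum_xe^{ik\cdot x}\big[\omega(a^*b_x)-\omega(a^*)\omega(b)\big].\tag{2.4}$$

By (II), this is continuous in $k$ and bounded by $Cp_m(a)p_m(b)$ for some $m$, uniformly in $k$. It is positive semidefinite, since along growing cubes $\Lambda$,

$$\|a\|_k^2=\lim_\Lambda|\Lambda|^{-1}\Big\|\sum_{x\in\Lambda}e^{ik\cdot x}a_x\Big\|_\omega^2.\tag{2.5}$$

Dividing out null vectors and completing gives a Hilbert space $\mathcal H_k$. By (I), $\tau_t$ induces a strongly continuous unitary group $U_k(t)$ on $\mathcal H_k$. The invariant subspace $\mathcal A$ is a core for its generator $\delta_k$, and therefore so are the local operators.

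The space of conserved charges is $\mathcal Q=\ker\delta_0\subset\mathcal H_0$, and $\Pi$ denotes the orthogonal projection onto it. The vectors $\delta c$, with $c$ local, are dense in $\mathcal Q^\perp$. We call $q\in\mathcal A$ *conserved* if its class lies in $\mathcal Q$. This includes the energy density and every density obeying a continuity equation

$$\delta q+\sum_{i=1}^d\big(j^i-j^i_{-e_i}\big)=0,\qquad j^i\in\mathcal A.\tag{2.6}$$

A *test field* is a finite sum $u=\sum_mf_m\otimes a^m$, with $a^m\in\mathcal A$ and $f_m$ bounded, compactly supported and Riemann integrable on $\mathbb R^d$. Indicator functions of cells are allowed. The field is *real* if the $f_m$ are real and the $a^m$ self-adjoint. It is *local* or *conserved* if the $a^m$ are. Test fields are dense in $L^2(\mathbb R^d;\mathcal H_0)$, whose norm and inner product we use for them. Set

$$F_\ell(u)=\ell^{-d/2}\sum_{m,x}f_m(x/\ell)\big(a^m_x-\omega(a^m)\big).\tag{2.7}$$

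With this normalization, thermal fluctuations are of order one. The hydrodynamic variable at macroscopic time $s$ is

$$Y_\ell(u,s)=\frac1{\theta_\ell}\int_0^{\theta_\ell}\tau_{\ell s+t}\big(F_\ell(u)\big)\,dt,\qquad\theta_\ell\to\infty,\quad\theta_\ell/\ell\to0.\tag{2.8}$$

The short time average lets us include currents and other nonconserved quantities. For conserved $u$ we also allow $Y_\ell(u,s)=\tau_{\ell s}(F_\ell(u))$, with no average.

### 2(C). The Results

**(i) Euler equation.** There are bounded self-adjoint operators $A_1,\dots,A_d$ on $\mathcal Q$ such that, for all test fields $u,b$ and all $s$,

$$\lim_{\ell\to\infty}\big\|\big(Y_\ell(u,s)-F_\ell(b)\big)\Omega\big\|=\big\|e^{sA\cdot\nabla}\Pi u-b\big\|.\tag{2.9}$$

Here $e^{sA\cdot\nabla}$ is the Fourier multiplier $e^{is\kappa\cdot A}$. If (2.6) holds, then $A_iq=\Pi j^i$, which is the constitutive relation.

Now fix real test fields $u_1,\dots,u_n$ and times $s_1\le\dots\le s_n$. Equal times are allowed, so several cells and densities may be specified at once. Put

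$$Y^j=Y_\ell(u_j,s_j),\qquad y_j=e^{s_jA\cdot\nabla}\Pi u_j,$$

and suppose $y_j\ne0$. For each $j$, divide $\mathbb R$ into finitely many intervals $I^j_{\alpha_j}$, and use the corresponding spectral projectors of $Y^j$ in (1.1). The matrix $\langle y_i,y_j\rangle$ will be shown to be real. Let $\xi_1,\dots,\xi_n$ be centred classical Gaussian variables with this covariance.

**(ii) Local equilibrium.** Let $w$ be a real, local, conserved test field. If $d\ge2$, let its densities be supported in $[0,r]^d$. For the initial state $\rho\propto\exp(-\beta H+F_\ell(w))$,

$$\lim_{\ell\to\infty}D(\alpha,\alpha')=\delta_{\alpha\alpha'}\ \mathbb P\Big(\xi_j+\langle w(s_j),u_j\rangle\in I^j_{\alpha_j}\ \text{for all }j\Big),\tag{2.10}$$

where $w(s)=e^{-sA\cdot\nabla}w$ solves the linearized Euler equation

$$\partial_sw+\sum_iA_i\,\partial_iw=0.\tag{2.11}$$

**(iii) Decoherence for general states.** Let $S(\rho|\omega)$ be the relative entropy, which for $\beta>0$ is $\beta$ times the excess free energy. For every $S_0<\infty$ and $\alpha\ne\alpha'$,

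$$\lim_{\ell\to\infty}\ \sup_{S(\rho|\omega)\le S_0}|D(\alpha,\alpha')|=0.\tag{2.12}$$

**(iv) Determinism for general states.** For any $Y^j$ and $\eta>0$, there is a real variable $Y^0=Y_\ell(u_0,0)$ with $\|\Pi u_0-y_j\|\le\eta$. It is the Euler prediction for $Y^j$ from the initial data, to accuracy $\eta$. Include $Y^0$ in the histories, and let $E$ be the set of histories whose intervals for $Y^0$ and $Y^j$ are more than $\zeta$ apart. Then

$$\limsup_{\ell\to\infty}\ \sup_{S(\rho|\omega)\le S_0}\ \sum_{\alpha\in E}D(\alpha,\alpha)\le\frac{2\eta^2}{\zeta^2}\,(S_0+\ln2).\tag{2.13}$$

## 3. Derivation of the Euler Equation

### 3(A). A Position Operator for Observables

A general element of $\mathcal Q$ is only a limit of local densities. It comes with no current, and with no rule for modulating it into a wave. We supply both by assigning a position to each part of an observable.

We need a constant $v$ and unitaries $M_k$ on $\mathfrak h^\circ$ such that, for every local $a$, we have $M_ka\in\mathcal A$ and

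$$M_kT_x=e^{ik\cdot x}\,T_xM_k,\tag{3.1}$$

$$M_ka=a+ik\cdot Xa+o(|k|)\quad\text{in }\mathcal A,\tag{3.2}$$

$$\|\delta M_ka-M_k\delta a\|_\omega\le v|k|\,\|a\|_\omega.\tag{3.3}$$

Here $X_ia\in\mathcal A$, and all identities are modulo constants. One may think of $M_k$ as $e^{ik\cdot X}$, so that (3.3) bounds the velocity of $X$. It is essential that $v$ does not depend on the support of $a$.

We construct $M_k$ for chains next, and for $d\ge2$ in Appendix A.

### 3(B). Construction for a Chain

For a chain, the position is the right end of the observable. This notion is familiar from operator spreading at infinite temperature [17], and the decomposition below is analogous to Gordin's martingale decomposition [18].

Let $E_x$ project orthogonally onto the closure of the vectors $c\Omega$ with $c$ supported in $(-\infty,x]$. Define

$$M_k=\sum_xe^{ikx}(E_x-E_{x-1}).\tag{3.4}$$

We first find a formula for $E_0$. Let $H^0$ be $H$ without the terms that cross the cut between sites $0$ and $1$. Its evolution is $\tau^0$ and its thermal state is $\omega^0=\omega^-\otimes\omega^+$. Let $\mathcal A_\infty$ be the algebra of operators whose tails decay faster than every exponential. It contains the inverse of each of its invertible elements, as one sees by inverting their local approximations.

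Araki's estimates [14] show that $\tau_z$ and $\tau^0_z$ are algebra automorphisms of $\mathcal A_\infty$ for all complex $z$. They also show that $\Theta=e^{\beta H^0/2}e^{-\beta H/2}$ and its inverse have infinite volume limits in $\mathcal A_\infty$. Put

$$\Gamma=\tau^0_{i\beta/2}(\Theta\Theta^*)=e^{-\beta H}e^{\beta H^0},\qquad\text{so that}\qquad\omega(c)=\frac{\omega^0(c\,\Gamma)}{\omega^0(\Gamma)}.\tag{3.5}$$

Let $\mathcal S=\mathrm{id}\otimes\omega^+$ be the average over the right half. It is a positive contraction, does not enlarge supports, and commutes with $\tau^0$. Since $\mathcal S(\Theta\Theta^*)\ge\|\Theta^{-1}\|^{-2}$, the operator $\mathcal S(\Gamma)=\tau^0_{i\beta/2}\mathcal S(\Theta\Theta^*)$ is invertible in $\mathcal A_\infty$. We claim that

$$E_0\,a\Omega=\mathcal S(a\Gamma)\,\mathcal S(\Gamma)^{-1}\Omega.\tag{3.6}$$

The operator on the right is supported in the left half. For any $c$ supported there,

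$$\omega^0\big(c\,\mathcal S(a\Gamma)\mathcal S(\Gamma)^{-1}\Gamma\big)=\omega^-\big(c\,\mathcal S(a\Gamma)\big)=\omega^0(ca\Gamma),$$

and by (3.5) this proves the claim.

Now let $a$ be local with $\omega(a)=0$, and take $n$ so large that $a_n$ lies in the right half. For a state $\varphi$ of the left half, put $\Gamma_\varphi=(\varphi\otimes\mathrm{id})(\Gamma)$. Then

$$\varphi\big(\mathcal S(a_n\Gamma)\big)=\omega^0(a_n\Gamma_\varphi)=\omega^0(\Gamma)\,\omega\big(a_n\Gamma_\varphi\Gamma^{-1}\big).$$

The tail of $\Gamma_\varphi\Gamma^{-1}$ decays exponentially, uniformly in $\varphi$. By (2.2), the right side is exponentially small in $n$. Since $\|b\|\le2\sup_\varphi|\varphi(b)|$, so is $\|\mathcal S(a_n\Gamma)\|$. Also, the tail of $\mathcal S(a_n\Gamma)$ is bounded by $2\|a\|$ times that of $\Gamma$, for every $n$.

Translating back, we find that $p_m(E_xa)$ decays exponentially as $x\to-\infty$, for each $m$. For large positive $x$ we have $E_xa=a$. Thus the $E_x-E_{x-1}$ resolve the identity on $\mathfrak h^\circ$, and $M_k$ is unitary. The series for $M_ka$ converges in $\mathcal A$ with all its $k$ derivatives, which gives (3.2). Eq. (3.1) follows from $T_yE_xT_y^*=E_{x+y}$.

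It remains to prove (3.3). Let $h_{(x)}$ be the sum of the terms crossing the cut between $x$ and $x+1$, and define $B_x\,c\Omega=[h_{(x)},c]\Omega$. By (2.3), $B_x$ is bounded, and its norm does not depend on $x$. Put $K_x=(1-E_x)B_xE_x$.

Only $h_{(x)}$ can move an observable out of $(-\infty,x]$. Hence $(1-E_x)LE_xa=K_xa$ for local $a$. Taking adjoints between local vectors gives

$$(LE_x-E_xL)a=(K_x-K_x^*)a.\tag{3.7}$$

Since $h_{(x)}$ is supported in $[x+1-r,x+r]$,

$$K_x=(E_{x+r}-E_x)\,K_x\,(E_x-E_{x-r}).$$

For $x$ in one residue class modulo $r$, the $K_x$ therefore act on mutually orthogonal subspaces and have mutually orthogonal ranges. It follows that $\|\sum_xz_xK_x\|\le r\|B_0\|$ whenever $|z_x|\le1$. Summation by parts in (3.4) gives, for all large $n$,

$$M_ka=e^{ikn}a+(1-e^{ik})\sum_{x<n}e^{ikx}E_xa.$$

Applying this to $a$ and to $\delta a$, and using (3.7), we obtain (3.3) with $v=2r\|B_0\|$.

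### 3(C). Evolution of a Single Wave

From here on $d$ is arbitrary. Apply $M_k$ and $\delta M_k-M_k\delta$ to $\sum_{x\in\Lambda}a_x$. By (2.5), (3.1) and (3.3),

$$\|M_ka\|_k=\|a\|_0,\qquad\|\delta M_ka-M_k\delta a\|_k\le v|k|\,\|a\|_0.$$

These two maps therefore extend to an isometry $R_k:\mathcal H_0\to\mathcal H_k$ and an operator $\Delta_k:\mathcal H_0\to\mathcal H_k$ of norm at most $v|k|$. Since local operators are a core, $R_k$ maps the domain of $\delta_0$ into that of $\delta_k$, and

$$\delta_kR_k=R_k\delta_0+\Delta_k.\tag{3.8}$$

By (3.2) and the density of local operators,

$$\|R_ka-a\|_k\to0\quad\text{as }k\to0,\qquad a\in\mathcal A.\tag{3.9}$$

Fix $\kappa\in\mathbb R^d$ and set $k=\kappa/\ell$. For local $a$ define $V_ia=\delta X_ia-X_i\delta a$. By (3.2), $\ell\Delta_ka\to i\kappa\cdot Va$ in $\mathcal A$. Hence $\|\kappa\cdot Va\|_0\le v|\kappa|\,\|a\|_0$, and each $V_i$ extends to a bounded operator on $\mathcal H_0$. Using (3.9) and the uniform bound on $\ell\Delta_k$, we get

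$$\big\|\ell\Delta_k\psi-iR_k\,\kappa\cdot V\psi\big\|_k\to0,\tag{3.10}$$

uniformly for $\psi$ in compact subsets of $\mathcal H_0$. We define

$$A_i=\Pi V_i|_{\mathcal Q}.$$

The rest of $V$ averages out, by the mechanism familiar from Zeno limits [19]. If $\psi(s)$ is continuous with values in $\mathcal Q^\perp$, then

$$\Big\|\int_0^sU_k(\pm\ell s')\,R_k\psi(s')\,ds'\Big\|_k\to0,\tag{3.11}$$

uniformly for bounded $s$. To prove this, approximate $\psi$ uniformly by a step function with values $\delta c$, $c$ local. By (3.9), replace $R_k\delta c$ by $\delta c$. The integral of $U_k(\pm\ell s')\delta c$ over any interval has norm at most $2\|c\|_k/\ell$.

Now take $q\in\mathcal Q$ and put $q(s)=e^{is\kappa\cdot A}q$. Since $\delta_0q(s)=0$, Eqs. (3.8) and (3.10) give

$$\frac d{ds}\Big[U_k(-\ell s)R_kq(s)\Big]=-iU_k(-\ell s)R_k(1-\Pi)\,\kappa\cdot Vq(s)+o(1).$$

Integrating and using (3.11), we find

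$$\big\|U_k(\ell s)R_kq-R_ke^{is\kappa\cdot A}q\big\|_k\to0,\tag{3.12}$$

uniformly for bounded $s$. Both $U_k$ and $R_k$ preserve norms, so $e^{is\kappa\cdot A}$ does too. Therefore each $A_i$ is self-adjoint.

If $q$ obeys (2.6), then $\delta q=\sum_i(e^{ik_i}-1)j^i$ in $\mathcal H_k$. Integrate this along the evolution up to time $\ell s$. Eqs. (3.9), (3.11) and (3.12) give

$$e^{is\kappa\cdot A}q-q=i\int_0^se^{is'\kappa\cdot A}\,\kappa\cdot\Pi j\ ds'.$$

Differentiating at $s=0$ shows that $A_iq=\Pi j^i$.

Eqs. (3.9) and (3.12) also show that, for conserved $q$ and any $b\in\mathcal A$,

$$\lim_{t\to\infty}\langle b,\tau_tq\rangle_{\kappa/t}=\langle b,e^{i\kappa\cdot A}q\rangle_0.\tag{3.13}$$

This is the Euler scale correlation function of Ref. [10], now as an ordinary limit.

### 3(D). Evolution of the Densities

For $a\in\mathcal A$ let $\bar a=\theta_\ell^{-1}\int_0^{\theta_\ell}\tau_{\ell s+t}a\,dt$. By (3.9), we may write $a=R_k\Pi a+R_k(1-\Pi)a+o(1)$ in $\mathcal H_k$. The first term evolves according to (3.12), and $\theta_\ell/\ell\to0$. The second is arbitrarily close to some $\delta c$, whose time average has norm at most $2\|c\|_k/\theta_\ell$. Thus

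$$\big\|\bar a-R_ke^{is\kappa\cdot A}\Pi a\big\|_k\to0.\tag{3.14}$$

For conserved $a$ the second term is absent, and no average is needed.

Let $\hat f_\ell(\kappa)=\ell^{-d}\sum_xf(x/\ell)e^{-i\kappa\cdot x/\ell}$ on $[-\pi\ell,\pi\ell]^d$, and zero elsewhere. Parseval's identity reads

$$\big\langle F_\ell(f\otimes a)\Omega,\,F_\ell(g\otimes b)\Omega\big\rangle=\int\frac{d^d\kappa}{(2\pi)^d}\ \overline{\hat f_\ell(\kappa)}\,\hat g_\ell(\kappa)\,\langle a,b\rangle_{\kappa/\ell}.\tag{3.15}$$

Convergence of Riemann sums shows that $\hat f_\ell\to\hat f$ pointwise and that the $L^2$ norms converge. Hence $\hat f_\ell\to\hat f$ in $L^2$.

Since $Y_\ell(f\otimes a,s)=F_\ell(f\otimes\bar a)$, the squared norm on the left of (2.9) is a finite sum of integrals of the form (3.15). The inner products in them are uniformly bounded, because $U_k$ is unitary. They converge for each $\kappa$, by (3.9) and (3.14). Dominated convergence gives (2.9), and result (i) is proved.

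## 4. Histories of Local Densities

### 4(A). Fluctuations at One Time

We need the quantum central limit theorem, which is due to Goderis, Verbeure and Vets [20]. We include the short proof of the form used here. Let $b_1,\dots,b_n$ be real local test fields and $Z_j=F_\ell(b_j)$.

Consider an ordered cumulant of $m$ local operators whose positions have spread $R$ in some coordinate. They split into two groups with a gap of at least $R/m$ between their positions. By (2.2), every moment factorizes across the gap up to an error exponentially small in $R$, so the cumulant is exponentially small too.

Summing over positions, an $m$th cumulant of the $Z_j$ is $O(\ell^{d-md/2})$, which vanishes in the limit for $m\ge3$. All moments therefore converge to the vacuum moments of Bose fields, given by Wick's rule with pairing $\langle b_i,b_j\rangle$.

Replacing $e^{iZ}$ by its first $N$ Taylor terms changes $e^{iZ}\Psi$ by at most $\|Z^N\Psi\|/N!$. If $\Psi$ is a fixed polynomial in the fields applied to $\Omega$, this bound tends to its Fock space value, which is at most $C^N/\sqrt{N!}$. We may thus replace exponentials by polynomials, working from right to left, both on the lattice and in Fock space. The outcome is

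$$\omega\big(e^{iZ_1}\cdots e^{iZ_n}\big)\to\exp\Big(-\frac12\sum_j\|b_j\|^2-\sum_{i<j}\langle b_i,b_j\rangle\Big).\tag{4.1}$$

This argument cannot be applied directly to the $Y^j$. After a time of order $\ell$, each of their terms may have spread over a whole cell.

### 4(B). Records

Let $Y=Y_\ell(u,s)$ with $u$ real, and let $y=e^{sA\cdot\nabla}\Pi u$. The variable $Y$ is slow, in the sense that

$$\|LY\Omega\|\to0.\tag{4.2}$$

With the time average, the norm is at most $2\|F_\ell(u)\Omega\|/\theta_\ell$. Without it, $u$ is conserved and the norm is $\|F_\ell(\delta u)\Omega\|\to\|\delta u\|=0$.

By (2.3), the vector $\phi=JY\Omega-Y\Omega$ equals $(e^{-\beta L/2}-1)Y\Omega$. Its component in the subspace $L>0$ has norm at most $\frac\beta2\|LY\Omega\|$. Its component in $L<0$ has the same norm, because $J\phi=-\phi$ and $JLJ=-L$. Therefore

$$\|JY\Omega-Y\Omega\|\le\beta\,\|LY\Omega\|\to0.\tag{4.3}$$

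So $JYJ$, which commutes with all observables at all times, is a record of $Y$ in the sense of Ref. [2].

By (2.9), $\langle Y^i\Omega,Y^j\Omega\rangle\to\langle y_i,y_j\rangle$. Since $J$ is antiunitary, (4.3) shows that this limit is real.

Next we show that $y$ is a limit of *real local* test fields. Choose any test field $c$ close to $y$, and put $Z=F_\ell(c)$. Let a tilde denote averaging over time with weight $(4\pi)^{-1/2}e^{-t^2/4}$. This preserves $\mathcal A$, commutes with the adjoint, and acts on vectors as $e^{-L^2}$. By (2.3),

$$\|(\tilde Z^*-\tilde Y)\Omega\|=\big\|e^{-\beta L/2-L^2}(Z-Y)\Omega\big\|\le e^{\beta^2/16}\,\|(Z-Y)\Omega\|.$$

The same bound holds with $\tilde Z$ in place of $\tilde Z^*$, and $(\tilde Y-Y)\Omega\to0$ by (4.2). Now $\frac12(\tilde Z+\tilde Z^*)=F_\ell(b)$ for a real test field $b$ independent of $\ell$. Eq. (2.9) gives $\|b-y\|\le e^{\beta^2/16}\|c-y\|$. Truncating the densities in $b$ makes it local, at an arbitrarily small further cost.

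### 4(C). Probabilities and Decoherence

In this subsection the $Y^j$ may come in any time order and may be repeated. Fix $\eta>0$. Choose real local $b_j$ with $\|b_j-y_j\|\le\eta$, and put $Z_j=F_\ell(b_j)$ and $Z_j'=JZ_jJ$. By (2.9) and (4.3),

$$\limsup_\ell\|(Y^j-Z_j')\Omega\|\le\eta.$$

The self-adjoint operators $Y^j$ and $Z'_j$ commute, so

$$\|(e^{iY^j}-e^{iZ_j'})\Omega\|\le\|(Y^j-Z_j')\Omega\|.$$

In the vector $e^{iY^1}\cdots e^{iY^n}\Omega$, replace the last factor by $e^{iZ_n'}$ and commute it to the far left. Repeat with the factor now next to $\Omega$, and so on. With a limiting error of at most $n\eta$, we arrive at

$$e^{iZ_n'}\cdots e^{iZ_1'}\Omega=J\,e^{-iZ_n}\cdots e^{-iZ_1}\Omega.$$

The inner product of $\Omega$ with this vector is the left side of (4.1). Let $\ell\to\infty$ and then $\eta\to0$. Rescaling each $u_j$ by a real number $\lambda_j$, and using the reality of the covariance, we obtain

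$$\omega\big(e^{i\lambda_1Y^1}\cdots e^{i\lambda_nY^n}\big)\to\exp\Big(-\frac12\Big\|\sum_j\lambda_jy_j\Big\|^2\Big).\tag{4.4}$$

The limit does not depend on the order of the factors.

We now deduce that

$$\omega\big(g_1(Y^1)\cdots g_n(Y^n)\big)\to\mathbb E\big[g_1(\xi_1)\cdots g_n(\xi_n)\big]\tag{4.5}$$

for all bounded functions $g_j$ with finitely many discontinuities (none if $y_j=0$). Call a function *regular* if it is a constant plus a smooth function of compact support. For regular functions, (4.5) follows from (4.4) by Fourier transformation and dominated convergence.

In general, choose regular $g_j'$ and $\chi_j$ with $|g_j'|\le\sup|g_j|$, $|g_j-g_j'|^2\le\chi_j$ and $\mathbb E\chi_j(\xi_j)\le\eta$. Replace $g_j$ by $g_j'$, working from right to left. The squared error at step $j$ is at most a constant times

$$\langle\Psi,\chi_j(Y^j)\Psi\rangle,\qquad\Psi=g'_{j+1}(Y^{j+1})\cdots g'_n(Y^n)\Omega.$$

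This contains only regular functions, so its limit is $O(\eta)$. That proves (4.5).

Finally, take the $g_j$ to be indicator functions of intervals. For $\rho=\omega$, Eq. (4.5) applied to the $2n$ projectors in (1.1) gives

$$D(\alpha,\alpha')\to\delta_{\alpha\alpha'}\ \mathbb P\big(\xi_j\in I^j_{\alpha_j}\ \text{for all }j\big).\tag{4.6}$$

Thus equilibrium histories decohere, and their probabilities are those of Gaussian initial data transported by the Euler equation.

## 5. Histories Out of Equilibrium

### 5(A). Local Equilibrium Initial States

Let $F=F_\ell(w)$, with $w$ as in result (ii). It is itself a hydrodynamic variable at time zero, and we call its Gaussian limit $\xi_w$. Let $\rho_\lambda$ be the state proportional to $\exp(-\beta H+\lambda F)$.

We use the following facts from the perturbation theory of thermal states [16,21]. The state $\rho_\lambda$ is represented by the unnormalized vector $\Omega_\lambda=e^{(\lambda F-\beta L)/2}\Omega$, which lies in the domain of $\beta L$ and satisfies $J\Omega_\lambda=\Omega_\lambda$. The function $\Phi(\lambda)=\ln\|\Omega_\lambda\|^2$ is convex in the perturbation $\lambda F$, and

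$$\Phi'(\lambda)=\rho_\lambda(F),\qquad\Phi''(\lambda)\le\rho_\lambda(F^2)-\rho_\lambda(F)^2,\qquad e^{\Phi(\lambda)}\le\omega(e^{\lambda F}).\tag{5.1}$$

In particular $\Phi(0)=\Phi'(0)=0$.

We first show that $\Phi(2)$ stays bounded as $\ell\to\infty$. For $d\ge2$, the perturbation changes each term of $\beta H$ by $O(\ell^{-d/2})$. By (II), the variance in (5.1) is then bounded uniformly for $0\le\lambda\le2$, which suffices.

For $d=1$, cut the sum (2.7) into blocks of $N=\lceil K\sqrt\ell\,\rceil$ sites. By convexity and (5.1), it is enough to bound $\omega(e^{4F'})$, where $F'$ is the sum over the even blocks or over the odd blocks. Each block sum $B$ satisfies

$$\omega(B)=0,\qquad\|B\|\le CK,\qquad\omega(B^2)\le CN/\ell.$$

Hence $\omega(e^{4B})\le1+C_KN/\ell$, and the product over the $O(\ell/N)$ blocks is bounded. For large $\ell$ the blocks in $F'$ commute. By (2.2), $\omega(e^{4F'})$ differs from the product by at most $C\ell^2e^{C\sqrt\ell-cN}$, with constants independent of $K$. This tends to zero if $K$ is chosen large.

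Now put $G=F-\beta L$, and let $\mu_\ell$ be its spectral measure in $\Omega$. Since $J\Omega_1=\Omega_1$ and $JLJ=-L$, the expectation of $\beta L$ in $\Omega_1$ vanishes. By convexity,

$$\int xe^x\,d\mu_\ell(x)=\langle\Omega_1,F\Omega_1\rangle=e^{\Phi(1)}\Phi'(1)\le e^{\Phi(2)}\Phi(2).\tag{5.2}$$

So $e^x$ is uniformly integrable with respect to the $\mu_\ell$.

For each $m$, the vector $G^m\Omega-F^m\Omega$ is a fixed combination of products of fields applied to $\Omega$. Every product contains a factor $F_\ell(\delta^jw)$ with $j\ge1$. These test fields have zero norm, so the vector tends to zero by Wick's rule. It follows that $\mu_\ell$ converges, with all its moments, to the law of $\xi_w$. For every polynomial $p$, (5.2) then gives

$$\lim_\ell\big\|\Omega_1-p(F)\Omega\big\|^2=\mathbb E\,\big|e^{\xi_w/2}-p(\xi_w)\big|^2.$$

Polynomials are dense in the Gaussian $L^2$ space, and convergence of moments lets us truncate $p$. So for each $\eta>0$ there is a bounded continuous $g$ with

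$$\limsup_\ell\|\Omega_1-g(F)\Omega\|\le\eta,\qquad\mathbb E\,|e^{\xi_w/2}-g(\xi_w)|^2\le\eta^2.$$

Apply (4.5) to $\bar g(F)\,C_{\alpha'}^*C_\alpha\,g(F)$ and let $\eta\to0$. We find

$$D(\alpha,\alpha')\to\delta_{\alpha\alpha'}\ \frac{\mathbb E\big[e^{\xi_w}\prod_j\mathbf 1(\xi_j\in I^j_{\alpha_j})\big]}{\mathbb E\,e^{\xi_w}}.\tag{5.3}$$

The weight $e^{\xi_w}$ leaves the covariance unchanged and shifts the mean of $\xi_j$ by $\langle w,y_j\rangle=\langle w(s_j),u_j\rangle$. This proves result (ii).

### 5(B). General Initial States

Let $0\le O\le1$ be an observable. Monotonicity of relative entropy under the measurement $\{O,1-O\}$ gives the standard inequality

$$\rho(O)\le\frac{S(\rho|\omega)+\ln2}{\ln\big(1/\omega(O)\big)}.\tag{5.4}$$

For $\alpha\ne\alpha'$, put $B=C_{\alpha'}^*C_\alpha$ and $O=B^*B$. This is a product of $4n$ projectors which runs forwards and backwards in time twice. Eq. (4.5) holds for every ordering, and the corresponding product of indicator functions is zero. Hence $\omega(O)\to0$. Since $|D(\alpha,\alpha')|^2\le\rho(O)$, Eq. (5.4) proves result (iii).

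For result (iv), Section 4(B) supplies a real test field $u_0$ with $\|u_0-y_j\|\le\eta$. Since $\Pi y_j=y_j$, we also have $\|\Pi u_0-y_j\|\le\eta$. The Gaussian variable $\xi_0-\xi_j$ then has variance at most $\eta^2$. Take $O=\sum_{\alpha\in E}C_\alpha^*C_\alpha$, which lies between $0$ and $1$. By (4.6),

$$\lim_\ell\omega(O)\le\mathbb P\big(|\xi_0-\xi_j|>\zeta\big)\le e^{-\zeta^2/2\eta^2}.$$

Inserting this in (5.4) gives (2.13).

Superpositions of different densities can also be treated directly. Let $B$ be any fixed complex linear combination of products of density projectors, and let $B(\xi)$ be the same combination of indicator functions, with $\mathbb E|B(\xi)|^2>0$. For the state represented by $B\Omega$, Eq. (4.5) gives (5.3) with $|B(\xi)|^2$ in place of $e^{\xi_w}$. The histories decohere, and the relative phases of distinct initial densities drop out.

## 6. Summary and Conclusions

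For every translation invariant lattice Hamiltonian of finite range, at the temperatures (2.1), we have shown that histories of conserved densities decohere on the Euler scale and follow the linearized Euler equations. The result holds at a resolution finer than the thermal fluctuations, and uniformly over initial states of bounded relative entropy. No assumption of chaos or of relaxation to local equilibrium enters.

The model determines only the space $\mathcal Q$ and the operators $A_i$. If $\mathcal Q$ is spanned by finitely many local densities, then $A_iq=\Pi j^i$ makes (2.11) the usual finite system. Integrable models are covered equally. In the XXZ chain, for example, the energy current is itself conserved [22], so $A\ne0$. We have not determined $\mathcal Q$ for any interacting model, and the proof does not require it.

The results have definite limits. They concern lattices and a fixed number of projections, and they give no rate of convergence. They do not reach states of extensive relative entropy, where the equations become nonlinear, or times of order $\ell^2$, where diffusion appears. Those two cases remain open.

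## Appendix A: The Position Operator in Higher Dimensions

For $d\ge2$ infinitely many terms cross a plane, and the operator $B_x$ of Section 3(B) is no longer bounded. We use a softer notion of the right end. For each direction $i$ we build a positive operator $W$ which counts the sites on which an observable acts, with weight $e^{x_i}$. The position is $\ln W$. Weighted operator sizes have been used to bound propagation [23], and weighted $\ell^1$ perturbation theory is familiar for weakly interacting lattices [24].

### A(1). Definition and Locality

Let $\sigma$ run over the $\nu^2$ clock and shift unitaries of one site. They form a basis, are closed under products and adjoints up to phases, and commute up to phases. Define

$$\mathcal E_x(a,b)=\frac1{2\nu^2}\sum_\sigma\omega\big([\sigma_x,a]^*[\sigma_x,b]\big),\qquad\mathcal E=\sum_xe^{x_i}\mathcal E_x.\tag{A1}$$

A *string* $\gamma$ is a finite product of such unitaries on distinct sites. Its radius is $|\gamma|=\max\{|x|_\infty:x\in\mathrm{supp}\,\gamma\}$, with $|1|=0$. Let $\mathcal B_m$ be the Banach space of sums $a=\sum a_\gamma\gamma$, modulo constants, with norm $\sum_{\gamma\ne1}|a_\gamma|e^{m|\gamma|}$. We use $0\le m\le m_0=2d+1$. The space $\mathcal B_0$ embeds continuously in $\mathfrak h^\circ$, and $\mathcal B_1$ in $\mathcal A$ modulo constants.

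Each application of $\delta$ to a string produces a number of terms proportional to its support, and enlarges the support by a bounded amount. Hence $\delta^n\sigma_0$ is a combination of strings of radius at most $nr$, with coefficients of total modulus at most $C^nn!$. We choose $\beta_0$ so small that (II) holds and, for $|z|\le\beta_0$,

$$\tau_z(\sigma_0)-\sigma_0=\sum_\gamma c_\gamma\gamma\qquad\text{with}\qquad\sum_\gamma|c_\gamma|e^{m_0|\gamma|}\le\tfrac12.\tag{A2}$$

The KMS identity $\omega(\sigma^*c)=\omega(c\,\tau_{i\beta}(\sigma^*))$ gives $\mathcal E_x(a,b)=\omega\big(a^*(N_x+N_x')b\big)$, where

$$N_xb=\frac1{2\nu^2}\sum_\sigma[\sigma_x^*,[\sigma_x,b]],\qquad N_x'b=-\frac1{2\nu^2}\sum_\sigma[\sigma_x,b]\big(\tau_{i\beta}(\sigma_x^*)-\sigma_x^*\big).$$

Both maps annihilate a string $\gamma$ unless $x\in\mathrm{supp}\,\gamma$. In that case $N_x\gamma=\gamma$, and by (A2) the $\mathcal B_m$ norm of $N_x'\gamma$ is at most $\frac12e^{m|\gamma|}$.

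On local operators, $\mathcal E$ is therefore the form of $W=N+N'$, where $N=\sum_xe^{x_i}N_x$ and $N'=\sum_xe^{x_i}N'_x$. The operator $N$ is diagonal on nontrivial strings, with eigenvalues

$$n(\gamma)=\sum_{x\in\mathrm{supp}\,\gamma}e^{x_i},\qquad e^{-|\gamma|}\le n(\gamma)\le Ce^{2|\gamma|}.$$

For $\lambda>0$, the norm of $N'(\lambda+N)^{-1}$ on $\mathcal B_m$ is at most $\frac12$. So $\lambda+W$, defined on the domain of $N$, has the inverse

$$G_\lambda=(\lambda+N)^{-1}\big(1+N'(\lambda+N)^{-1}\big)^{-1}.$$

Writing $\|\cdot\|_{m\to m'}$ for the norm from $\mathcal B_m$ to $\mathcal B_{m'}$, we read off

$$\|G_\lambda\|_{m\to m}\le\frac2\lambda,\quad\|G_\lambda\|_{m\to m-1}\le2,\quad\|WG_\lambda\|_{m\to m}\le3,\quad\|W\|_{m\to m-2}\le C.\tag{A3}$$

In $\mathfrak h^\circ$, $W$ is symmetric and nonnegative on local operators. For local $a$, truncate $G_\lambda a\in\mathcal B_2$ to finite sums $c_n$. Then $(\lambda+W)c_n\to a$, so $\lambda+W$ has dense range and $W$ is essentially self-adjoint. The resolvent of its closure agrees with $G_\lambda$ on $\mathcal B_2$. Its kernel is trivial, since $\lambda G_\lambda a\to0$ as $\lambda\to0$.

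The imaginary powers of $W$ are therefore unitary. They are given by

$$W^{i\epsilon}=\frac{\sinh\pi\epsilon}{\pi\epsilon}\int_0^\infty\lambda^{i\epsilon}\,WG_\lambda^2\,d\lambda.\tag{A4}$$

By (A3), $\|WG_\lambda^2\|_{m\to m-2}\le C\min(1,\lambda^{-2})$. Hence $W^{i\epsilon}$ is bounded from $\mathcal B_m$ to $\mathcal B_{m-2}$ and smooth in $\epsilon$. Restoring the direction index, we set

$$M_k=W_1^{ik_1}\cdots W_d^{ik_d}.$$

This maps $\mathcal B_{m_0}$ to $\mathcal B_1$ and is smooth in $k$, which proves (3.2). From (A1) we have $T_x^*W_iT_x=e^{x_i}W_i$, which proves (3.1).

### A(2). The Velocity Bound

Let $a$ be local and $b=\tau_ta$. By (I), the local approximations to $b$ converge in the form norm of $W$. So $b$ is in the form domain, and the series (A1) for $\mathcal E(b,b)$ converges uniformly for bounded $t$.

The operator $c=[\sigma_x,b]$ obeys $\dot c=\delta c-[\delta\sigma_x,b]$. Since $\omega$ is stationary,

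$$\frac d{dt}\,\omega(c^*c)=-2\,\mathrm{Re}\ \omega\big(c^*[\delta\sigma_x,b]\big).$$

Expand $\delta\sigma_x$ in strings and apply the Leibniz rule to the commutator. This gives a bounded number of terms, each a commutator $[\sigma'_y,b]$ with $|y-x|_\infty\le r$, multiplied on both sides by single-site unitaries. Left multiplication by a unitary preserves the norm of the corresponding vector. Right multiplication is bounded, by (2.3) and (A2). Therefore

$$\Big|\frac d{dt}\mathcal E_x(b,b)\Big|\le C\sum_{|y-x|_\infty\le r}\mathcal E_y(b,b).$$

Sum with the weights $e^{x_i}$ and integrate. Since local operators are a form core, there is a constant $v'$ such that

$$e^{-v'|t|}\,W\le W(t)\le e^{v'|t|}\,W,\qquad W(t)=e^{-itL}We^{itL},\tag{A5}$$

in the sense of forms.

To take logarithms, use the bounded operator monotone functions

$$\phi_n(x)=\int_{1/n}^n\Big(\frac1{\lambda+1}-\frac1{\lambda+x}\Big)d\lambda=\ln\frac{1+nx}{n+x}.$$

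They tend to $\ln x$ and satisfy $0\le x\phi_n'(x)\le1$. Thus (A5) gives $\|\phi_n(W(t))-\phi_n(W)\|\le v'|t|$, and so

$$\big\|e^{i\epsilon\phi_n(W(t))}-e^{i\epsilon\phi_n(W)}\big\|\le v'|t||\epsilon|.$$

The strong limit $n\to\infty$ yields $\|[e^{itL},W^{i\epsilon}]\|\le v'|t||\epsilon|$. Consequently $\|[e^{itL},M_k]\|\le v'\sqrt d\,|t||k|$. Applying this to a local $a$ and differentiating at $t=0$ proves (3.3).
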